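\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\PLie}{\mathcal P_{\mathrm{Lie}}}

\title[A Ricci identity for Lie monomials]{A Ricci identity for Lie monomials\\ and Gavrilov's special polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a manifold with an affine connection, every Lie monomial determines two tensors, which reduce to torsion and curvature in degree two. Al-Kaabi, Ebrahimi-Fard, Manchon and Munthe-Kaas used post-Lie algebras to show that these tensors are special polynomials, that is, linear combinations of composites of torsion, curvature and their covariant derivatives. We prove their theorem from the Leibniz rule and the Ricci identity. The induction step consists in differentiating one formula, applying the same formula to a covariant differential, and subtracting. The post-Lie structure is then obtained as a corollary.
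\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider a smooth manifold $\mathcal M$ carrying an affine connection $\nabla$, with torsion $t$ and curvature $R$. Its space $\V$ of vector fields has two binary operations, the Jacobi bracket and the product $x\rhd y=\nabla_xy$. When $R=0$ and $\nabla t=0$, they give rise to a post-Lie algebra in the sense of B.~Vallette \cite{V2007}, see \cite{ML2013}. In general they only form what A.~V.~Gavrilov calls a framed Lie algebra. Some expressions in the two operations happen to be tensors. This is the case for the \emph{special polynomials}, which make up the operad $\mathcal S(\V)$ generated by $t$, $R$ and their covariant derivatives. Gavrilov conjectured that there are no others \cite[Section 7]{G2006}; see also \cite{G2008}.

\medskip

M.~J.~H.~Al-Kaabi, K.~Ebrahimi-Fard, D.~Manchon and H.~Munthe-Kaas confirmed this for a large family of tensors. The higher-order covariant derivative along a Lie monomial $\alpha$ defines a generalized torsion $t_\alpha$ and a generalized curvature $R_\alpha$. Together with their covariant derivatives, these generate an operad $\PLie(\V)$, and the result \cite[Theorem 5]{AEMM} is
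\[
	\PLie(\V)=\mathcal S(\V).
\]
Their proof is a computation in a post-Lie algebra which has to be constructed first. A $D$-algebra structure on the tensor algebra of $\V$ is obtained with the help of the unshuffle coproduct, and is shown to descend to tensors over $C^\infty(\mathcal M)$. The Lie elements are then equipped with the Grossman--Larson bracket and split along the kernel of an anchor map \cite[Theorems 1 and 4, Propositions 7 and 8]{AEMM}.

\medskip

The proof given here needs none of these constructions. It rests on the remark that $\nabla^{n+1}$ is both $\nabla\circ\nabla^n$ and $\nabla^n\circ\nabla$. A formula for the derivative of $s$ along $\alpha$ can therefore be used twice, provided that it is stated for \emph{all tensor fields} $s$: we can differentiate it, and we can substitute $\nabla s$ for $s$. The difference of the two results is the formula for $[x,\alpha]$.

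\medskip

The induction on the degree, and the recursion it produces, are those of \cite{AEMM} (see Remark \ref{rmk:compare}). What changes is the way the recursion is established. Differentiating the Ricci identity and applying it to derivatives are classical devices of tensor calculus, and related recursions for nested commutators are used in physics \cite{S2007}. Gavrilov \cite{G2010} found a closed formula, by means of his $K$-map and the coproduct, for the exchange of two adjacent arguments in a higher covariant derivative. J.~Jany\v ska and M.~Markl \cite[Theorem B]{JM2012} describe all natural operators on $n$ vector fields using graph complexes; they admit traces among the operations and assume $\dim\mathcal M\ge 2n-1$. For other links between curvature and Lie algebras extending $\V$, see \cite{BMV2026,GMS2023,K2007}.

\medskip

Section \ref{sec:connections} fixes the notation and recalls the textbook facts that we use. Section \ref{sec:special} contains the Ricci identity for Lie monomials (Proposition \ref{prop:ricci}), from which the theorem (Theorem \ref{thm:main}) and the post-Lie structure (Corollary \ref{cor:postLie}) are read off. Appendix \ref{app:beyond}, which is not needed for these results, treats arbitrary tensorial expressions in $\rhd$ and the Jacobi bracket.

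\section{Affine connections and tensor fields}
\label{sec:connections}

\subsection{Reminders on derivations, torsion and curvature}

Put $\mathcal R=C^\infty(\mathcal M)$. All tensor products are taken over $\mathcal R$. We write $[U,W]=U\otimes W-W\otimes U$ for the commutator in the tensor algebra $\mathcal A=\bigoplus_{n\ge0}\V^{\otimes n}$, and $[x,y]_J$ for the Jacobi bracket of vector fields. Torsion and curvature are the tensors
\begin{align*}
	t(x,y)&=\nabla_xy-\nabla_yx-[x,y]_J,\\
	R(x,y,z)&=\nabla_x\nabla_yz-\nabla_y\nabla_xz-\nabla_{[x,y]_J}z.
\end{align*}
For a tensor field $s$ and $U\in\V^{\otimes n}$, we denote by $s(U)$ the result of inserting $U$ in the first $n$ covariant slots of $s$. For instance, $R(x,y)$ is the endomorphism $z\mapsto R(x,y,z)$.

By a \emph{derivation} we mean a type-preserving $\mathbb R$-linear derivation $D$ of the algebra of all tensor fields which commutes with contractions. It obeys the Leibniz rule
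\begin{equation}
\label{leibniz}
	D\big(s(U)\big)=(Ds)(U)+s(DU).
\end{equation}
Derivations form a Lie algebra, and two of them are equal as soon as they agree on functions and vector fields. Each $\nabla_x$ is a derivation, and each $A\in\operatorname{End}_{\mathcal R}(\V)$ extends to a derivation $s\mapsto A\cdot s$ which is zero on functions \cite[Sections I.3 and III.2]{KN1963}. Comparing derivations on functions and vector fields gives, for any tensor field $s$,
\begin{align}
	\nabla_x(A\cdot s)-A\cdot\nabla_xs&=(\nabla_xA)\cdot s,\label{leibniz-A}\\
	\nabla_x\nabla_ys-\nabla_y\nabla_xs-\nabla_{[x,y]_J}s&=R(x,y)\cdot s.\label{curvature}
\end{align}

\subsection{Iterated covariant differentials}

The covariant differential $\nabla s$ is the tensor field with one more covariant slot, placed first, such that $(\nabla s)(x)=\nabla_xs$. For $U\in\V^{\otimes n}$ we set
\[
	\nabla_Us:=(\nabla^ns)(U),
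\]
and we extend this to $U\in\mathcal A$ by linearity. The two factorizations $\nabla\circ\nabla^n$ and $\nabla^n\circ\nabla$ of $\nabla^{n+1}$ read
\begin{align}
	\nabla_{x\otimes U}\,s&=\nabla_x(\nabla_Us)-\nabla_{\nabla_xU}\,s,\label{left}\\
	\nabla_{U\otimes x}\,s&=\big(\nabla_U(\nabla s)\big)(x),\label{right}
\end{align}
where \eqref{leibniz} was used in the first line. Equation \eqref{left} is the recursion which defines $U\rhd s$ in \cite[Section 4.2]{AEMM}, so that $U\rhd s=\nabla_Us$. From \eqref{curvature} and \eqref{left} we obtain the classical Ricci identity
\begin{equation}
\label{ricci}
	\nabla_{[x,y]}\,s=R(x,y)\cdot s-\nabla_{t(x,y)}\,s.
\end{equation}

\section{Special polynomials of Lie type}
\label{sec:special}

\subsection{Special polynomials and Lie monomials}

The operad generated by a family of multilinear maps $\V\times\cdots\times\V\to\V$ consists of all maps obtained from this family and from $\operatorname{Id}_\V$ by substitution of one map into another, permutation of the arguments, and real linear combination. The next two definitions follow \cite[Sections 5.3 and 5.4]{AEMM}.

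\begin{definition}
The operad $\mathcal S(\V)$ of special polynomials is generated by the tensors $\nabla^kt$ and $\nabla^kR$, $k\ge0$.
\end{definition}

Note that $\mathcal S(\V)$ is stable under $\nabla$. Indeed, the set of generators is stable, $\nabla\operatorname{Id}_\V=0$, and the substitution $\circ_i$ in the $i$-th slot satisfies $\nabla_x(\varphi\circ_i\psi)=(\nabla_x\varphi)\circ_i\psi+\varphi\circ_i(\nabla_x\psi)$.

\begin{definition}
\label{def:lie}
A Lie monomial of degree $n$ is a map $\alpha:\V^{\otimes n}\to\V^{\otimes n}$ sending $x_1\otimes\cdots\otimes x_n$ to a fixed iterated commutator in which each $x_i$ occurs once. Its torsion $t_\alpha$ and curvature $R_\alpha$ are given by
\[
	t_\alpha(X)f=-\nabla_{\alpha(X)}f,
	\qquad
	R_\alpha(X,y)=\nabla_{\alpha(X)}y+\nabla_{t_\alpha(X)}y
\]
for $X\in\V^{\otimes n}$, $f\in\mathcal R$ and $y\in\V$. The operad $\PLie(\V)$ of polynomials of Lie type is generated by all $\nabla^kt_\alpha$ and $\nabla^kR_\alpha$, $k\ge0$.
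\end{definition}

This definition requires the differential operator $t_\alpha(X)$ to be a vector field. We do not assume this fact: it is part of the next proposition.

\subsection{The Ricci identity in arbitrary degree}

\begin{proposition}
\label{prop:ricci}
For any Lie monomial $\alpha$ of degree $n$ there are special polynomials $\tau$ and $\sigma$, with $n$ and $n+1$ arguments respectively, such that
\begin{equation}
\label{ricci-n}
	\nabla_{\alpha(X)}\,s=\sigma(X)\cdot s-\nabla_{\tau(X)}\,s
\end{equation}
for every $X\in\V^{\otimes n}$ and every tensor field $s$.
\end{proposition}

\begin{proof}
In degree one, take $\tau=-\operatorname{Id}_\V$ and $\sigma=0$. The assertion is preserved by linear combinations and by permutations of the variables. Since the Jacobi identity $[[u,v],w]=[u,[v,w]]-[v,[u,w]]$ shortens the left entry of a bracket, it is enough to pass from $\alpha(X)$ to $[x,\alpha(X)]$, with $x\in\V$.

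First apply $\nabla_x$ to \eqref{ricci-n}, and subtract \eqref{ricci-n} written for $\nabla_xX$ in place of $X$. We have $\nabla_x(\alpha(X))=\alpha(\nabla_xX)$, because $\nabla_x$ is a derivation of $\mathcal A$. Hence \eqref{leibniz}, \eqref{leibniz-A} and \eqref{left} give
\[
	\nabla_{x\otimes\alpha(X)}\,s
	=\sigma(X)\cdot\nabla_xs+(\nabla_x\sigma)(X)\cdot s
	-\nabla_{(\nabla_x\tau)(X)}\,s-\nabla_{x\otimes\tau(X)}\,s.
\]
Next write \eqref{ricci-n} for $\nabla s$ in place of $s$, and insert $x$. By \eqref{leibniz} and \eqref{right},
\[
	\nabla_{\alpha(X)\otimes x}\,s
	=\sigma(X)\cdot\nabla_xs-\nabla_{\sigma(X,x)}\,s-\nabla_{\tau(X)\otimes x}\,s.
\]
Subtract the second equation from the first. The first terms on the right cancel, and the last terms combine into $-\nabla_{[x,\tau(X)]}\,s$, which is given by \eqref{ricci}. This is \eqref{ricci-n} for $[x,\alpha(X)]$, with
\begin{equation}
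\label{recursion}
\begin{aligned}
	\tau'(x,X)&=(\nabla_x\tau)(X)-\sigma(X,x)-t\big(x,\tau(X)\big),\\
	\sigma'(x,X,y)&=(\nabla_x\sigma)(X,y)-R\big(x,\tau(X),y\big).
\end{aligned}
\end{equation}
Both maps are special, since $\mathcal S(\V)$ is an operad stable under $\nabla$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5]{AEMM}}]
\label{thm:main}
For any affine connection on any smooth manifold, $\PLie(\V)=\mathcal S(\V)$.
\end{theorem}

\begin{proof}
Taking for $s$ a function in \eqref{ricci-n} gives $t_\alpha=\tau$. Taking a vector field then gives $R_\alpha=\sigma$. So $t_\alpha$, $R_\alpha$ and all their covariant differentials are special. Conversely, \eqref{ricci} shows that $t=t_\alpha$ and $R=R_\alpha$ for $\alpha(x\otimes y)=[x,y]$.
\end{proof}

\begin{example}\rm
For $\alpha(x\otimes y\otimes z)=[x,[y,z]]$, the recursion \eqref{recursion} yields
\begin{align*}
	t_\alpha(x,y,z)&=(\nabla_xt)(y,z)-R(y,z,x)-t\big(x,t(y,z)\big),\\
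	R_\alpha(x,y,z,w)&=(\nabla_xR)(y,z,w)-R\big(x,t(y,z),w\big).
\end{align*}
The cyclic sum of $[x,[y,z]]$ vanishes, hence so do the cyclic sums in $x,y,z$ of both right-hand sides. These are the two Bianchi identities.
\end{example}

\subsection{The post-Lie algebra revisited}

Let $\mathfrak g$ be the Lie subalgebra of $\mathcal A$ generated by $\V$. Its post-Lie structure \cite[Proposition 7]{AEMM}, on which the original proof of Theorem \ref{thm:main} depends, also follows from Proposition \ref{prop:ricci}.

\begin{corollary}
\label{cor:postLie}
The product $U\rhd W=\nabla_UW$ makes $\mathfrak g$ a post-Lie algebra. That is, it preserves $\mathfrak g$, and for $U,W,Z\in\mathfrak g$,
\begin{align*}
	U\rhd[W,Z]&=[U\rhd W,Z]+[W,U\rhd Z],\\
	[U,W]\rhd Z&=\mathrm a(U,W,Z)-\mathrm a(W,U,Z),
\end{align*}
where $\mathrm a(U,W,Z)=U\rhd(W\rhd Z)-(U\rhd W)\rhd Z$.
\end{corollary}

\begin{proof}
By \eqref{ricci-n}, $\nabla_U$ is a derivation for every $U\in\mathfrak g$. It therefore satisfies the first identity and preserves $\mathfrak g$. For $W$ of degree $m$, the rule \eqref{leibniz} applied to $\nabla_WZ=(\nabla^mZ)(W)$ gives
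\[
	\nabla_U(\nabla_WZ)=\nabla_{U\otimes W}Z+\nabla_{\nabla_UW}Z.
\]
Thus $\mathrm a(U,W,Z)=(U\otimes W)\rhd Z$, which implies the second identity.
\end{proof}

\begin{remark}\label{rmk:compare}\rm
Up to two misprints in the last displays of the proof of \cite[Theorem 5]{AEMM}, the recursion obtained there is \eqref{recursion}. That proof uses the second post-Lie identity for Lie elements of arbitrary degree, in order to handle a letter $x$ standing to the \emph{right} of $\alpha(X)$; the defining rule \eqref{left} only handles a letter on the left. Once $s$ ranges over all tensor fields, the tautology \eqref{right} takes over this role.
\end{remark}

\section*{Conclusion}

The tensors $t_\alpha$ and $R_\alpha$ are the coefficients of a Ricci identity attached to the Lie monomial $\alpha$. Stating this identity for all tensor fields makes it suitable for induction. A single step then shows that these tensors exist, that they are special, and that Lie elements act by derivations.

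\appendix

\section{Beyond Lie monomials}
\label{app:beyond}

The same two operations on the Ricci identity apply to every tensorial expression in the framed Lie algebra $\V$. The symmetrization argument below is the one familiar from the classical reduction theorems, see \cite[Section 1]{JM2012}. We write it out to make clear that it involves no traces and no condition on the dimension.

\begin{proposition}
Let $\omega(x_1,\ldots,x_n)$ belong to the operad generated by $\rhd$ and the Jacobi bracket. If $\omega$ is $\mathcal R$-multilinear, then it is special.
\end{proposition}

\begin{proof}
Define \emph{terms} recursively as the vector-valued expressions $(\nabla^k\varphi)(e_1,\ldots,e_m)$, where $k\ge 0$, $\varphi$ is $t$, $R$ or a variable $x_i$, the $e_j$ are terms, and no variable occurs twice. In particular $x_i=\nabla^0x_i$ is a term. The \emph{order} of a term is the sum of the exponents $k$ carried by its variables, so that terms of order zero are special. If $e$ and $e'$ are terms in disjoint sets of variables, then $\nabla_ee'$ is a linear combination of terms by \eqref{leibniz}, and so is $[e,e']_J=\nabla_ee'-\nabla_{e'}e-t(e,e')$. Hence $\omega$ is a linear combination of terms.

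For $W=w_1\otimes\cdots\otimes w_j$, identity \eqref{ricci} with $s=\nabla^jx_i$ reads
\[
	\nabla_{[a,b]\otimes W}\,x_i
	=R(a,b,\nabla_Wx_i)-\nabla_{R(a,b)\cdot W}\,x_i-\nabla_{t(a,b)\otimes W}\,x_i.
\]
Both sides are tensors in $a,b,w_1,\ldots,w_j$. Taking their iterated covariant differentials, we see that exchanging any two adjacent arguments of a factor $\nabla^kx_i$ changes a term by terms of lower order. Modulo such terms, each factor $\nabla^kx_i$ may thus be replaced by its symmetrization. By induction on the order, $\omega=\omega_0+\eta$, where $\omega_0$ is special and every summand of $\eta$ contains a symmetrized $\nabla^kx_i$ with $k\ge1$.

Given tangent vectors $v_1,\ldots,v_n$ at a point $p$, choose vector fields with $x_i(p)=v_i$ which, near $p$, are parallel along the geodesics issuing from $p$. Along such a geodesic $\gamma$ we have $(\nabla^kx_i)(\dot\gamma,\ldots,\dot\gamma)=(\nabla_{\dot\gamma})^kx_i=0$ for $k\ge1$. The symmetrized derivatives therefore vanish at $p$, and so does $\eta(x_1,\ldots,x_n)$. Hence the tensors $\omega$ and $\omega_0$ agree on $(v_1,\ldots,v_n)$, which proves $\omega=\omega_0$.
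\end{proof}

\end{document}
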